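\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\as{\bar\alpha_s}
\def\Li{{\rm Li}}
\def\MSbar{\overline{\rm MS}}
\begin{document}
\begin{center}
{\large\sf The $\pi^2$ terms and the complete running--coupling series\\
for two--jet event shapes}\\ \medskip December 2026
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
{\small It has been proposed that the $\pi^2$ terms dominate the higher
orders of event shapes, so that a truncated analysis underestimates $\as$.
At third order these terms are one piece of the $\beta_0^2\as^3$
contribution. We calculate the whole $\beta_0^{k-1}\as^k$ contribution, for
every $k$, for thrust and heavy jet mass in the two--jet limit. This requires
the exact large--$\beta_0$ hemisphere soft function, previously known to all
orders only in the inclusive approximation. Our formula reproduces the known
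two-- and three--loop constants. It gives new leading--flavour constants at
four loops (thrust) and three loops (heavy jet mass).

We prove that, for the Laplace moments of both shapes, every such term beyond
the NLLA is positive. Its omission therefore {\it overestimates} $\as$, at
any order. We also find two renormalons that the inclusive approximation
misses. One of them is linear in $\Lambda/\sqrt s$ and cannot be removed by a
shift of the hemisphere masses.}

\section{\sf Preamble}

An $s$--channel observable is compared with data through a few terms of the
series
\begin{equation}\label{ser}
O(s)=c_1\as(s)+c_2\as^2+c_3\as^3+\dots
\end{equation}
For inclusive quantities, continuation from the Euclidean region
\cite{rad} puts into $c_3$ the term
\begin{equation}\label{rule}
-\delta_3=-\frac{\pi^2\beta_0^2}{3}\,c_1\,,\qquad \beta_0=\frac{33-2f}{12\pi}\,.
\end{equation}
Shirkov \cite{shi} noticed that it dominates the inclusive $c_3$ at $f=5$,
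and made the hypothesis that the same is true for event shapes. He concluded
that the NLO and NLLA shape analyses underestimate $\as$ by $0.002\div0.003$,
and arrived at $\as(M_Z^2)\simeq0.124$.

The coefficient $c_k$ is a polynomial of degree $k-1$ in $\beta_0$, and
(\ref{rule}) belongs to the highest term of $c_3$. The way to improve on
(\ref{rule}) is thus to find the highest term completely, and for all $k$.

A good deal is known by now. The shapes have been computed at order $\as^3$
\cite{nnlo}. In the two--jet region their distributions factorize into hard,
jet and soft functions (see \cite{hmss}). The soft function of the two
hemisphere masses is known at two loops \cite{kel}, and its thrust projection
at three \cite{bar}. For the heavy jet mass, the three--loop term is still
modelled \cite{hmss}.

As for all orders, the highest $\beta_0$ terms of the hard and jet functions
are given by Gracia and Mateu \cite{gm}, who left the soft function as an open
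problem. The work closest to ours is that of Gardi and Rathsman \cite{gr}.
They summed the highest $\beta_0$ terms in the {\it inclusive approximation},
which ignores that the decay products of a gluon may fall into different
hemispheres. They found large corrections that lower $\as$. Here we remove
this approximation.
\smallskip

Let $s\rho_L$ and $s\rho_R$ be the squared hemisphere masses. By $v$ we
denote either $\tau=1-T\simeq\rho_L+\rho_R$ or $\rho=\max(\rho_L,\rho_R)$, and
by $P(v)$ its normalized distribution. Since logarithms are resummed in
Laplace space \cite{cttw}, our main observable is the weighted mean
\begin{equation}\label{obs}
O(s)=-\nu\frac{\partial}{\partial\nu}\ln\langle e^{-\nu v}\rangle\,,\qquad
\bar\nu=\nu e^{\gamma}\,,\quad \ell=\ln\bar\nu\,,
\end{equation}
with $\gamma$ the Euler constant. {\sf Throughout, we keep in each order the
highest power of $\beta_0$ and the leading power of $v$ or $1/\nu$.} With
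this understood, we shall obtain
\begin{gather}
O(s)=\frac{2C_F}{\pi\beta_0}\ln\frac{\alpha_S}{\alpha_J}+\sum_{j\ge1}O_j\,,
\qquad \alpha_S=\as(s/\bar\nu^2)\,,\quad\alpha_J=\as(s/\bar\nu)\,,\nonumber\\
O_j=\frac{2C_F}{\pi}\,(j-1)!\,\beta_0^{j-1}
\left(S_j\,\alpha_S^j-J_j\,\alpha_J^j\right). \label{exp}
\end{gather}
The coupling is the $\MSbar$ one, with one--loop running. The NLLA stops at
$j=1$, and $O_j$ is the N$^j$LL term. The numbers $S_j$ and $J_j$ are the
Taylor coefficients of
\begin{equation}\label{SJ}
S(u)=E(u)M(u)\,,\qquad
J(u)=\frac12\left(\frac1{1-u}+\frac2{2-u}\right)
\frac{e^{(5/3-\gamma)u}}{\Gamma(1+u)}\,,
\end{equation}
where
$$E(u)=\frac{\Gamma(1-2u)}{\sigma(u)}\,e^{(5/3-2\gamma)u}\,,\qquad
\sigma(u)=\frac{\pi u}{\sin\pi u}\,.$$
The inclusive approximation is $M=1$. The function
$M(u)=1+\sum_{k\ge3}M_ku^k$ is what we have to calculate. The first
coefficients are collected in Table 1, where bold figures lie beyond the
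existing multi--loop results.

\begin{center}{\sf\large Table 1}\smallskip

\begin{tabular}{|l||c|c|c|c|c|}\hline
$j$&1&2&3&4&5\\ \hline\hline
$J_j$&2.417&2.441&1.830&1.589&1.551\\ \hline
$E_j$ (inclusive)&1.667&3.034&6.719&13.090&26.306\\ \hline
$S_j$, thrust&1.667&3.034&7.705&14.405&{\bf 30.166}\\ \hline
$S_j$, heavy jet mass&1.667&3.034&9.008&{\bf 17.161}&---\\ \hline
\end{tabular}\end{center}

\section{\sf Preliminary estimate at third order}

Consider first the distribution $vP(v)$ itself, and put $l=\ln(1/v)$.
Equation (\ref{dist}) below gives $c_1=(2C_F/\pi)(l-3/4)$ and
$$
c_3=-\delta_3+\frac{4C_F}{\pi}\beta_0^2\left[\frac76\,l^3+\frac{17}8\,l^2
-\frac{35}{72}\,l+M_3-\frac{127}{48}\right].
$$
So the term (\ref{rule}) is really there. At $\tau=0.1$, however, the rest
is nine times larger and has the opposite sign.

One may object that the two highest logarithms are already contained in the
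NLLA. Let us therefore turn to the exponent, that is, to the observable
(\ref{obs}). Here $c_1=(2C_F/\pi)(\ell-3/4)$ and
$$
c_3=\frac{2C_F}{\pi}\beta_0^2\left[\frac73\,\ell^3+\frac{17}4\,\ell^2
+\left(\frac{5\pi^2}6-\frac{35}{36}\right)\ell+2(S_3-J_3)\right].
$$
The first term omitted in the NLLA has the coefficient $+7.25$, whereas
(\ref{rule}) would give $-\pi^2/3=-3.29$.

Apart from $M_3$, these estimates follow from Ref.~\cite{gr}. From $j=3$ on,
every term of (\ref{exp}) depends on $M(u)$. For the heavy jet mass we shall
see that the non--inclusive part eventually exceeds the inclusive one by an
arbitrarily large factor.

\section{\sf Exact expansion in the two--jet region}

We set $s=1$ and write $\bar x=1-x$ for fractions. To a series (\ref{ser}) we
assign the Borel image $\sum c_k(u/\beta_0)^{k-1}/(k-1)!\,$. Then
\begin{equation}\label{dict}
(j-1)!\,\beta_0^{j-1}\as^j(\mu^2)\ \leftrightarrow\ u^{j-1}\mu^{-2u}\,,\qquad
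\tilde\alpha(\mu^2)\ \leftrightarrow\ \mu^{-2u}/\sigma(u)\,,
\end{equation}
where $\tilde\alpha$ is the time--like coupling of Refs.~\cite{rad,shi},
which sums the $\pi^2$ terms.

The highest power of $f$ comes from one gluon dressed by quark loops. The
sum of these graphs is known \cite{ns,bbm} to be
\begin{equation}\label{disp}
vP(v)=-\int_0^\infty dm^2\;\frac{\partial F(m^2,v)}{\partial m^2}\;
\tilde\alpha(e^{-5/3}m^2)\,.
\end{equation}
Here $\alpha_sF$ is the first--order rate, per unit of $\ln v$, for emitting
a gluon of mass $m$. The gluon decays into a massless pair with its true
angular distribution, and $v$ is evaluated on the four final partons.

We write the Borel image of (\ref{disp}) at small $v$ as
\begin{equation}\label{dist}
vP(v)\ \leftrightarrow\ \frac{C_F}{\pi}\,\frac{e^{5u/3}}{\sigma(u)}
\left[\frac2u\,M(u)\,v^{-2u}-\left(\frac2u+\frac1{1-u}+\frac1{2-u}\right)
v^{-u}\right].
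\end{equation}
If $v$ is evaluated on the undecayed gluon, (\ref{dist}) holds with $M=1$;
this is Eq.~(22) of the second paper in \cite{gr}. The jet functions are
inclusive, so at leading power the correction comes from soft emission alone.
Products of several dressed gluons have a lower degree in $f$. Hence
$O=\nu\int dv\,e^{-\nu v}\,vP(v)$, and its image is
$(2C_F/\pi u)[S(u)\bar\nu^{2u}-J(u)\bar\nu^u]$. By (\ref{dict}), this is the
expansion (\ref{exp}).
\medskip

We now calculate \underline{\sf the non--inclusive remainder}. Splitting it
off from the inclusive part is a device borrowed from Refs.~\cite{ns,milan};
see also \cite{simple}.

Let $k^\pm=m_Te^{\mp Y}$ be the light--cone components of the soft gluon
along the jet axis. Let the quark of the pair carry $xk^+$ and $yk^-$, and
put $r=m^2/m_T^2$. In the rest frame of the pair the jets point along unit
vectors ${\bf n}_\pm$ with $|{\bf n}_+-{\bf n}_-|^2=4r$. If ${\bf e}$ is the
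quark direction, then $2x=1-{\bf e\,n}_+$ and $2y=1-{\bf e\,n}_-$. The eikonal
current is parallel to ${\bf n}_+-{\bf n}_-$, and the decay is distributed as
the squared sine of the angle between ${\bf e}$ and the current. Therefore the
rate per $\alpha_s$ is
\begin{equation}\label{rate}
\frac{2C_F}{\pi}\,\frac{dm_T}{m_T}\,dY\;\frac32\left[1-\frac{(x-y)^2}{r}\right]
\frac{d\Omega_{\bf e}}{4\pi}\,,\qquad m_T>m\,.
\end{equation}

Each parton adds the smaller of its two light--cone components to the mass
of its hemisphere. Write $v=m_T\hat v$; for the undecayed gluon
$\hat v=e^{-|Y|}$. The difference $\delta F$ between the exact and inclusive
rates vanishes at $m=0$ and $m=\infty$. Integrating by parts, we see that it
enters the image of (\ref{disp}) through $-u\int dm^2\,m^{-2-2u}\,\delta F$.
At fixed $v$ the $m_T$ integral is trivial, and comparison with (\ref{dist})
gives
\begin{equation}\label{M}
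M(u)=1+u^2\int_0^1\frac{dr}{r^{1+u}}
\left\langle\int dY\left(e^{-2u|Y|}-\hat v^{2u}\right)\right\rangle .
\end{equation}
The average is over the decay with the weight (\ref{rate}). Only pairs shared
between the two hemispheres contribute.

The uniform measure on the triple $({\bf n}_+,{\bf n}_-,{\bf e})$ can be
written in two ways, $dr\,d\Omega_{\bf e}/4\pi=dx\,dy\,d\varphi/2\pi$, with
$$r=a+b-2\sqrt{ab}\cos\varphi\,,\qquad a=x\bar y\,,\quad b=y\bar x\,.$$
Take $x<y$ (the other half gives a factor 2) and put $t=a/b$, so that
$y-x=b\,\bar t$. The $\varphi$ average of $r^{-c}$ is
$b^{-c}\,{}_2F_1(c,c;1;t)$. Define
$$
K(x,y)=\frac32\int\frac{d\varphi}{2\pi}\,\frac{r-(x-y)^2}{r^{2+u}}\,,\qquad
p=\frac xy\,,\qquad D=b\,\bar t^{\,2}=\frac{(p-t)(1-p)}{p}\,.
$$
Then $dx\,dy=b\,dt\,dp/(p\,\bar t\,)$, and Euler's transformation yields
\begin{gather}
K\,dx\,dy=\frac32\,\frac{dt}{\bar t^{\,2}}\,\frac{dp}{p}\,D^{-u}
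\left[\Phi-\frac{D}{\bar t^{\,2}}\,\Psi\right],\qquad 0<t<p<1\,,\label{K}\\
\Phi={}_2F_1(-u,-u;1;t)\,,\qquad \Psi={}_2F_1(-1-u,-1-u;1;t)\,.\nonumber
\end{gather}

The partons are in opposite hemispheres when $\bar y/\bar x<e^{-2Y}<y/x$.
Over this interval the first term of (\ref{M}) integrates to
$[2-(x/y)^u-(\bar y/\bar x)^u]/2u$. By the symmetry $x\leftrightarrow\bar y$
it can be replaced with $(1-p^u)/u$.

In the second term $\rho_R=xk^+$ and $\rho_L=\bar yk^-$. We trade $Y$ for
$z=\rho_R/(\rho_L+\rho_R)$, which runs over $x<z<y$. One has
$|dY|=dz/(2z\bar z)$ and $\hat v^2=a\,h^2/(z\bar z)$, where
$$h=1\quad\mbox{for }\tau\,,\qquad h=\max(z,\bar z)\quad\mbox{for }\rho\,.$$
Now $a^uD^{-u}=w^{-u}$, where $w=\bar t^{\,2}/t$ does not depend on $p$.
The integral over $t/(\bar z+tz)<p<z+t\bar z$ is thus elementary.
{\sf We arrive at the exact result}
\begin{equation}\label{main}
M(u)=1+u^2\left[I(u)-T(u)\right],\qquad
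T(u)=\frac12\int_0^1\frac{dz\;h^{2u}}{(z\bar z)^{1+u}}\,N(z,u)\,,
\end{equation}
where, with $W=z\bar z\,w$,
\begin{align}
I(u)&=3\int_0^1\frac{dt}{\bar t^{\,2}}\int_t^1\frac{dp}{p}\,\frac{1-p^u}{u}\,
D^{-u}\left[\Phi-\frac{D}{\bar t^{\,2}}\,\Psi\right],\label{I}\\
N(z,u)&=3\int_0^1\frac{dt}{\bar t^{\,2}w^{u}}\left\{\Phi\ln(1+W)
-\frac{1+t}{\bar t^{\,2}}\,\Psi\left[\ln(1+W)-\frac{W}{1+W}\right]\right\}.
\label{N}
\end{align}
These integrals converge for $-1<{\rm Re}\,u<1/2$.

The same functions give the joint distribution of the two masses. Apart
from the prefactor in (\ref{dist}), shared pairs have the density
$-uN(z,u)(\rho_L\rho_R)^{-1-u}$, and all other soft configurations have one
mass equal to zero. The soft part of
$\ln\langle e^{-\nu_L\rho_L-\nu_R\rho_R}\rangle$ is therefore that prefactor
times
\begin{equation}\label{double}
\Gamma(-2u)\left\{\frac{M^\tau(u)}{u}\left(\nu_L^{2u}+\nu_R^{2u}\right)
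-u\int_0^1\frac{dz\,N(z,u)}{(z\bar z)^{1+u}}
\left[\nu_z^{2u}-\bar z\nu_L^{2u}-z\nu_R^{2u}\right]\right\},
\end{equation}
with $\nu_z=\bar z\nu_L+z\nu_R$.

Expansion of (\ref{main}) at $u=0$ is carried out in the Appendix. It gives
\begin{align}
M_3^\tau&=\tfrac{13}3\zeta_2-4\zeta_3-\tfrac43=0.9865\,,\nonumber\\
M_4^\tau&=-\tfrac{71}9\zeta_2+\tfrac{52}3\zeta_3-7\zeta_4-\tfrac{11}{18}
=-0.3284\,,\nonumber\\
M_5^\tau&=\tfrac{385}{27}\zeta_2-\tfrac{302}9\zeta_3+\tfrac{130}3\zeta_4
+4\zeta_2\zeta_3-34\zeta_5-\tfrac{34}{27}=1.4149\,,\label{Mk}\\
M_3^\rho&=\tfrac{13}3\zeta_2-\tfrac52\zeta_3-\tfrac{11}6=2.2896\,,\nonumber\\
M_4^\rho&=-\tfrac{151}{18}\zeta_2+\tfrac{169}{12}\zeta_3-\tfrac{13}4\zeta_4
-3\ln2+\tfrac{49}{18}=0.2550\,.\nonumber
\end{align}

\section{\sf Signs and growth of the higher orders}

{\sf For both shapes, and for every $j\ge2$,}
\begin{equation}\label{thm}
S_j>|J_j|\,.
\end{equation}
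For $j=2,3,4$ this is read from Table 1. For $j\ge5$ it follows from the
bounds $S_j>2^j/3$ and $|J_j|<6$, which we prove in three steps.
\smallskip

{\bf a.} {\it A lower bound on $M_k$.} A sum of minima does not exceed the
minimum of the sums, so $\hat v\le e^{-|Y|}$. Write
$r^{-u}(e^{-2u|Y|}-\hat v^{2u})$ in (\ref{M}) as $u\int e^{u\xi}d\xi$. Then
$$M(u)=1+u^3\int e^{u\xi}\,d\eta(\xi)\,,\qquad d\eta\ge0\,.$$
Hence $M_k\ge0$ for odd $k$. For even $k\ge6$ only $\xi<0$ contributes
negatively. We use $X^n/n!<0.225\,e^X$, valid for $X\ge0$ and $n\ge3$, with
$X=3|\xi|/4$ and $n=k-3$. Since $I>0$, we also have
$\int e^{-3\xi/4}d\eta\le\frac43T(-\frac34)$. Thus
$$M_k\ge-0.225\,(4/3)^{k-2}\,T(-\tfrac34)\,.$$

To bound $T(-\frac34)$, note that $r^{-1/4}$ and $r^{-1}$ both decrease with
$r$. The $\varphi$ average of their product is therefore at least the product
of their averages. The average of $r^{-1}$ is $1/(y-x)$. That of $r^{-1/4}$
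is at most $b^{-1/4}\,\Gamma(\frac12)/\Gamma^2(\frac34)$. So, at $u=-3/4$,
$$K\le1.771\,b^{-1/4}(x+\bar y)\,.$$
Insert this in $N=2\int_{x<z<y}Ka^u\,dx\,dy$ and use
$\int_0^zx^{c-1}\bar x^{-1/4}dx\le z^c\,{\rm B}(c,\frac34)$. The result is
$N\le1.771\,\pi^2(z\bar z)^{1/4}$. As $\int h^{-3/2}dz\le4(\sqrt2-1)$, we get
$T(-\frac34)<14.5$. Summing the geometric series,
\begin{equation}\label{neg}
\sum_{k\ge5}2^{-k}\max(0,-M_k)\le0.29\,.
\end{equation}

{\bf b.} {\it Bounds on $E_j$.} The series of $\ln\Gamma$ gives
$$(1-2u)E=(1-u^2)\,e^{-u/3+G(u)}\,,\qquad
G=\sum_{k\ge2}(\zeta_k-1)\left[2^k-1-(-1)^k\right]\frac{u^k}k\,.$$
The number $2^{-j}E_j$ is the $j$--th partial sum of the Taylor series of
this function at $u=1/2$. The full sum is
$$E_\infty=\frac2\pi\,e^{5/6-\gamma}=0.82245\,.$$
The series is majorized by $(1+u^2)e^{u/3+G}$. At $u=1/2$ the majorant
equals $\frac53e^{1/3}E_\infty=1.9130$, and its terms through $u^3$ give
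$1.7285$. Hence $|2^{-j}E_j-E_\infty|<0.185$ for $j\ge3$. With Table 1,
$$0.63<2^{-j}E_j<1.01\qquad\mbox{for all }j\ge0\,.$$
These bounds and (\ref{Mk}) show that $M_3E_{j-3}+M_4E_{j-4}>0$. From
(\ref{neg}) we conclude that $S_j>(0.63-1.01\cdot0.29)\,2^j>2^j/3$.
\smallskip

{\bf c.} {\it A bound on $J_j$.} Write
$$J=\frac{1+u}2\left(\frac1{1-u}+\frac2{2-u}\right)
\exp\Big[\frac{2u}3-\sum_{k\ge2}(\zeta_k-1)\frac{(-u)^k}k\Big].$$
The coefficients of the rational factor lie between 0 and $7/4$. The moduli
of those of the exponential add up to at most $e^{5/3-\gamma}<3$, because
$\sum_{k\ge2}(\zeta_k-1)/k=1-\gamma$. So $|J_j|<6$, and (\ref{thm}) is proved.
\medskip

Now let $\ell>3/4$, so that $c_1>0$, and let $\sqrt s/\bar\nu>\Lambda$. Then
$\alpha_S>\alpha_J>0$, and $\partial\alpha_{S,J}/\partial\as=
\alpha_{S,J}^2/\as^2$. By (\ref{thm}), each $O_j$ with $j\ge2$ is positive
and increases with $\as$. The NLLA part increases too, since
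$\ell\alpha_S\alpha_J+\frac53\alpha_S^2-\frac{29}{12}\alpha_J^2>0$.
{\sf For a given measured $O$, each further term of (\ref{exp}) therefore
lowers the extracted coupling.} The same is true for the fixed--order series
(\ref{ser}), whose coefficients
$$c_k=\frac{2C_F}{\pi}\,(k-1)!\,\beta_0^{k-1}\sum_{j=0}^k
\left(2^{k-j}S_j-J_j\right)\frac{\ell^{\,k-j}}{(k-j)!}$$
are all positive.
\medskip

Consider next the singularities for \underline{\sf thrust}. Here $\hat v$ is
a sum over the two partons, and
$$\int dY\left(e^{-|Y|}-\hat v\right)=2\left(1-\sqrt{xy}-\sqrt{\bar x\bar y}\,\right)
=2\left(1-\sqrt{1-r_0}\,\right),$$
with $r_0=(\sqrt a-\sqrt b)^2\le r$. For ${\rm Re}\,u\ge1/2$ the modulus of
the $Y$ integral in (\ref{M}) is then at most $4|u|r$. So $M^\tau$ is analytic
up to ${\rm Re}\,u=1$. Its value at $u=1/2$ is the known quark--loop (Milan)
factor $15\pi^2/128$ \cite{bbm,milan}, and
\begin{equation}\label{astau}
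2^{-j}S_j^\tau\ \to\ \frac{15\pi^2}{128}\,E_\infty=0.9512\,.
\end{equation}

As $r\to0$, the $Y$ interval shrinks to a point, $\hat v\to1$ on it, and
$r_0/r\to\cos^2\chi$. Here $\chi$ is the azimuth of ${\bf e}$ around
${\bf n}_+$, counted from the current. The weight (\ref{rate}) gives
$\langle\cos^2\chi\rangle=3/8$. By dominated convergence the average in
(\ref{M}) behaves as $3ur/4$, whence
\begin{equation}\label{u1}
M^\tau(u)\simeq\frac{3/4}{1-u}\,,\qquad u\to1\,.
\end{equation}
Since $E(1)=-\frac12e^{5/3-2\gamma}\ne0$, the exponent has a renormalon of
order $\nu^2\Lambda^2/s$. The inclusive approximation has none, and this was
taken as evidence that even central moments of the shape function are
suppressed \cite{gr}. That argument fails for the second moment.
\medskip

For \underline{\sf the heavy jet mass} even the leading singularity changes.
At $u=1/2$ one has $\Phi|_{t=1}=4/\pi$ and $\Psi|_{t=1}=32/3\pi$. The end point
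$t\to1$ of (\ref{N}) then gives
\begin{equation}\label{Npole}
N(z,u)\simeq\frac{12}{\pi}\,\frac{z\bar z\,(1-\frac83z\bar z)}{1-2u}\,.
\end{equation}
This pole comes from a narrow pair that straddles the boundary between the
hemispheres. For thrust it cancels against the pole of $I$. In the difference
$M^\rho-M^\tau=\frac12u^2\int dz\,(z\bar z)^{-1-u}(1-h^{2u})N$ it survives,
and the substitution $2z=1-\cos\vartheta$ yields
\begin{equation}\label{rhopole}
M^\rho(u)\simeq\left(\frac12-\frac7{6\pi}\right)\frac1{1-2u}\,,\qquad
S_j^\rho\simeq0.106\;j\,2^j\quad(j\to\infty)\,.
\end{equation}
Thus $S_j^\rho/E_j$ grows without bound.

In the same way, the curly bracket of (\ref{double}), which multiplies the
pole of $\Gamma(-2u)$, tends at $u=1/2$ to
\begin{equation}\label{nonlin}
\frac{15\pi^2}{64}(\nu_L+\nu_R)-\frac6\pi\int_0^1dz\,
\frac{1-\frac83z\bar z}{\sqrt{z\bar z}}
\left[\bar z\nu_L\ln\nu_L+z\nu_R\ln\nu_R-\nu_z\ln\nu_z\right].
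\end{equation}
By convexity the integral is positive for $\nu_L\ne\nu_R$, and it vanishes
for $\nu_L=\nu_R$. The usual gap subtraction \cite{gap,hmss} shifts both
masses, that is, it adds a multiple of $\nu_L+\nu_R$ to the exponent.
{\sf No such subtraction removes the $u=1/2$ renormalon of the large--$\beta_0$
hemisphere soft function.} Correlations between the hemispheres have been
introduced before at the non--perturbative level \cite{bks,hmss}.
Equation (\ref{nonlin}) shows that they already affect the leading divergence
of the perturbative series.

\section{\sf Numerical illustrations}

We begin with a test against \underline{\sf the multi--loop results}. Let
$C_i$ be the coefficient of $C_F(T_Ff)^{i-1}(\as/4\pi)^i$ in the logarithm of
the $\MSbar$ thrust soft function, in Laplace space, at $\mu=\sqrt s/\bar\nu$.
Equations (\ref{Mk}) and (\ref{Ci}) give $C_1=-\pi^2$ and
\begin{align*}
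C_2&=\frac{80}{81}+\frac{154\pi^2}{27}-\frac{104}9\zeta_3\,,\\
C_3&=\frac{265408}{6561}-\frac{400\pi^2}{243}-\frac{51904}{243}\zeta_3
+\frac{328\pi^4}{1215}\,.
\end{align*}
These coincide term by term with Eq.~(20) of Ref.~\cite{bar}, which was
obtained by an entirely different method. The next constant is new:
\begin{multline}\label{C4}
C_4=-\frac{1458752}{6561}+\frac{272672}{729}\zeta_2-\frac{88352}{243}\zeta_3
+\frac{232640}{81}\zeta_4\\
+\frac{448}3\zeta_2\zeta_3-\frac{214304}{135}\zeta_5\simeq1713.6\,.
\end{multline}

By (\ref{dist}), the cumulative distributions of $\rho$ and $\tau$ differ by
a series with the image $-(C_F/\pi)e^{5u/3}(M^\rho-M^\tau)v^{-2u}/(u^2\sigma)$.
In the same normalization, at $\mu=v\sqrt s$, its two--loop coefficient is
$8\zeta_3-8/3$, as in \cite{kel}. The three--loop coefficient is new:
\begin{equation}\label{C3rho}
-\frac{320}9+\frac{128}3\ln2+\frac{64}9\zeta_2+\frac{32}3\zeta_3
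-\frac{160}3\zeta_4\simeq-39.19\,.
\end{equation}

Now turn to \underline{\sf the extracted coupling}. Take $\sqrt s=M_Z$, five
massless flavours, $\as=0.118$ and $\ell=3$ (that is, $\nu\simeq11$). Table 2
shows the size of the terms in (\ref{exp}). It also shows the linearized
shift $\triangle_j\as=-O_j/(\partial O_{\le j}/\partial\as)$ caused by adding
$O_j$, where $O_{\le j}$ is the sum through this term.

\begin{center}{\sf\large Table 2}\smallskip

\begin{tabular}{|c|l||c|c|c|c|}\hline
\multicolumn{2}{|c||}{$j$}&2&3&4&5\\ \hline\hline
&inclusive&9.0&7.9&6.3&6.5\\
$O_j/O_{\rm NLLA}$, \%&thrust&9.0&9.2&6.9&{\bf 7.5}\\
&heavy jet mass&9.0&10.9&{\bf 8.3}&---\\ \hline
$10^3\,\triangle_j\as$&thrust&$-4.8$&$-4.0$&$-2.5$&$\mathbf{-2.3}$\\
&heavy jet mass&$-4.8$&$-4.6$&$\mathbf{-2.9}$&---\\ \hline
\end{tabular}\end{center}

For comparison, the rule (\ref{rule}) would change this observable by
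$-0.9\%$ and the coupling by $+0.0006$.

The shifts in Table 2 refer to a fixed hadronization correction. The series
is asymptotic, and its growing part is ambiguous by a term of order
$\nu\Lambda/\sqrt s$. For thrust, this part can be absorbed into a fitted
shift of the distribution. If we subtract the asymptotic value (\ref{astau})
from $S_5^\tau$, the remainder is only $-0.27$. The term $O_5$ then drops to
$-0.15\%$ of $O_{\rm NLLA}$, which is worth about $10^{-4}$ in $\as$. For the
heavy jet mass, by (\ref{rhopole}), no shift achieves such a cancellation at
large orders.

\section{\sf Conclusion}

For the highest power of $\beta_0$ in the two--jet limit we have obtained the
following results.

{\bf 1.} The thrust, heavy jet mass and double hemisphere mass distributions
are given exactly, to all orders, by (\ref{dist}) and
(\ref{main})--(\ref{double}). They contain the $\pi^2$ terms as one factor,
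$1/\sigma(u)$, and they yield the new constants (\ref{C4}) and (\ref{C3rho}).
\smallskip

{\bf 2.} The $\pi^2$ terms do not dominate. For the Laplace moments, every
term beyond the NLO or the NLLA lowers the extracted $\as$. The upward
correction of the shape data behind $\as(M_Z^2)=0.124$ in \cite{shi} is
therefore not supported by the complete terms of the same order in $\beta_0$.
\smallskip

{\bf 3.} Thrust has a soft renormalon at $u=1$. The hemisphere soft function
has a renormalon at $u=1/2$ that is not a shift.
\medskip

We have made no fit to data and propose no new average of $\as$. A fit also
needs the lower powers of $\beta_0$ and the corrections in $1/\nu$. Our sign
statement concerns truncation in Laplace space; a logarithmic truncation made
directly in $v$ has a different remainder \cite{amb}.

Two questions remain open:

-- How is the non--linear term in (\ref{nonlin}) modified by gluon
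self--interaction, and by recoil at finite $\rho$?

-- How much does it affect the values of $\as$ fitted to the heavy jet mass?

\section*{\sf Appendix: expansion at $u=0$}

We use $\Delta=-\ln t$, $L=-\ln\bar t$, $n=t/\bar t$ and $\theta=1+2n$. A
prime means $d/d\Delta$, so that $w'=\theta w$ and $n'=-n(1+n)=-1/w$. Also,
$$\kappa=\frac{\Gamma^2(1-u)}{\Gamma(1-2u)}\,,\qquad
V=\int_0^\Delta w^{-u}d\Delta\,,\qquad
\{g\}=\int_0^\infty n\,w^{-u}g\,d\Delta\,.$$
Separate terms that diverge at $\Delta=0$ are defined by continuation in $u$.
The hypergeometric series give, up to $O(u^3)$,
$$\Phi=1+u^2\Li_2(t)\,,\qquad \Psi=1+(1+2u)t+u^2\Psi_2\,,$$
with $\Psi_2=(1+t)\Li_2(t)+2\bar tL-2t$. The $t$ integrand of $I-T$ vanishes at
$u=0$, so the $u^2$ terms of $\Phi$ and $\Psi$ first matter in $M_5$. We denote
by $I_0$ and $T_0$ the integrals without these terms.
\smallskip

\underline{\sf The integral $I_0$.} Let $U_i=\int_t^1D^{i-u}dp/p$. Euler's
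integral gives
\begin{gather*}
U_0={\rm B}(1-u,1-u)\,\bar t^{\,1-2u}\,{}_2F_1(1-u,1-u;2-2u;\bar t\,)\,,\qquad
U_1=U_0|_{u\to u-1}\,,\\
\int_t^1\frac{dp}{p^{1-u}}\,D^{-u}=\kappa V\,,\qquad
\int_t^1\frac{dp}{p^{1-u}}\,D^{1-u}=\kappa(1-u)\left[(1+t)V-
\frac{2\bar t\,w^{-u}}{1-2u}\right].
\end{gather*}
The terms with $V$ reduce to Beta functions after one integration by parts.
The hypergeometric equation reads $U_0''=n(u^2U_0-2uU_0')$. For the moments
$q_j=\int_0^1U_0\,\bar t^{\,-j}dt$ it implies
$$(j-1+u)^2q_j=1+j(j-1+2u)\,q_{j+1}\,.$$
The moments $\tilde q_j$ of $U_1$ obey the same relation with $u\to u-1$.
Moreover, $U_1''=(1-u)^2tU_0$ gives $(1-u)^2q_1=1+2\tilde q_3-\tilde q_2$.
Everything is thus expressed through $q_1$:
$$
1+u^2I_0=\frac{u^2}2(2+3u^2-u^3)\,q_1+\frac{u^2(1+2u-u^2)}{2(1-u)}
+\sigma\,\frac{2-10u^2-3u^3+2u^4}{2(1-4u^2)}\,.
$$
Iterating the equation for $U_0$, with $U_0'\simeq\kappa\Delta^{-2u}$ at small
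$\Delta$, expresses $q_1$ through multiple zeta values:
$$q_1=\zeta_2+4\zeta_3u+\tfrac{41}4\zeta_4u^2+(19\zeta_5+2\zeta_2\zeta_3)u^3+\dots$$
Therefore
\begin{multline}\label{I0}
I_0=2\zeta_2-\tfrac12+4\zeta_3u+\left(12\zeta_4+\tfrac12\zeta_2-2\right)u^2\\
+\left(19\zeta_5+2\zeta_2\zeta_3+6\zeta_3-2\zeta_2-5\right)u^3+\dots
\end{multline}

\underline{\sf The integral $T_0$.} Put
$H(\Delta)=\frac12\int dz\,(z\bar z)^{-1-u}h^{2u}\ln(1+W)$. Then
$$T_0=3\int_0^\infty d\Delta\;w^{-1-u}\left[H-\big((1+u)\theta-u\big)
(\theta H-H')\right].$$
We integrate by parts with the help of
$(w^{-c}\theta)'=-w^{-c}[c+(4c+2)/w]$ and
$\int g\,w^{-1-u}d\Delta=\{g'+ug\}/(1+2u)$. In terms of
$Z_i=\{H^{(i+1)}+uH^{(i)}\}$,
\begin{equation}\label{T0}
\frac{T_0}3=\frac{(2+u)\,Z_0}{(1+2u)(3+2u)}-\frac{u^2Z_1}{(1+u)(1+2u)}
+\frac{Z_2}{3+2u}\,.
\end{equation}

For thrust, $H'=\bar t\int dz\,(z\bar z)^{-u}/(\bar z+tz)=\kappa\,w^uV$. With
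$\psi=\Gamma'/\Gamma$, this gives
$$Z_0=\sigma\,\frac{\psi(1-u)-\psi(1-2u)}u+u\{H\}\,,\quad
Z_1=-\frac{1+2u}{2u}\,\sigma\,,\quad Z_2=-\frac{1+u}2\,\sigma\,.$$
The iterated integral $\{H\}$ equals
$\zeta_3+(\zeta_5+\zeta_2\zeta_3)u^2+O(u^3)$. Hence
\begin{multline}\label{Ttau}
T_0^\tau=2\zeta_2-\tfrac12+\left(8\zeta_3-\tfrac{13}3\zeta_2+\tfrac43\right)u
+\left(19\zeta_4-\tfrac{52}3\zeta_3+\tfrac{151}{18}\zeta_2-\tfrac{25}{18}\right)u^2\\
+\left(32\zeta_5+8\zeta_2\zeta_3-\tfrac{247}6\zeta_4+\tfrac{320}9\zeta_3
-\tfrac{448}{27}\zeta_2+\tfrac{77}{54}\right)u^3+\dots
\end{multline}

For the heavy jet mass, $h^{2u}(z\bar z)^{-u}=e^{u|\ln(z/\bar z)|}$. Two
integrations by parts in $\ln(z/\bar z)$ give
$$H''=u^2H+\lambda+2u\ln\cosh\frac\Delta2\,,\qquad
\lambda=1+2u\sum_{k\ge1}\frac{(-1)^{k-1}}{k-u}\,.$$
Using this equation and $[t^u(H'+uH)]'=t^u(H''-u^2H)$, we find
\begin{gather*}
Z_0=\frac{\sigma}{2u^2}\left[\frac{\lambda+u\psi(\frac12)-u\psi(u)}{\kappa}-2\right]
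=\zeta_2+\tfrac{13}4\zeta_3u+\tfrac{61}8\zeta_4u^2+\dots\,,\\
Z_1=uZ_0-\frac{\lambda\sigma}{2u\kappa}+2u\{\ln\cosh\tfrac\Delta2\}\,,\qquad
Z_2=uZ_1+u\{\tanh\tfrac\Delta2\}\,.
\end{gather*}
To the required order, $\{\ln\cosh\frac\Delta2\}=\frac12\ln^22$ and
$\{\tanh\frac\Delta2\}=\ln2+(\frac12\zeta_2-\ln^22)u$. So
\begin{multline}\label{Trho}
T_0^\rho=2\zeta_2-\tfrac12+\left(\tfrac{13}2\zeta_3-\tfrac{13}3\zeta_2
+\tfrac{11}6\right)u\\
+\left(\tfrac{61}4\zeta_4-\tfrac{169}{12}\zeta_3+\tfrac{80}9\zeta_2+3\ln2
-\tfrac{85}{18}\right)u^2+\dots
\end{multline}
Equations (\ref{I0}), (\ref{Ttau}) and (\ref{Trho}) give $M_3$ and $M_4$ in
(\ref{Mk}).
\smallskip

\underline{\sf The remainder in $M_5^\tau$.} The $u^2$ terms of $\Phi$ and
$\Psi$ add to $M_5^\tau$ the number
$$R=3\int_0^1dt\left[\frac{\Li_2\,A}{\bar t^{\,2}}-\frac{\Psi_2}{\bar t^{\,4}}
\left((1+t)A-2\bar tA'+\Delta^2-2\Delta+2\bar t\,\right)\right].$$
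All polylogarithms have the argument $t$. The function
$$A=\tfrac16\Delta^3-\zeta_2\Delta+4\zeta_3-4\Li_3-3\Delta\Li_2-\Delta^2L$$
is the coefficient of $u$ in $(U_0-\kappa V)/u-w^{-u}H$. We remove the higher
powers of $n$ by integrating by parts with $n'=-n(1+n)$, and keep the boundary
terms at $\Delta=0$. With the Nielsen function
$S_{1,2}=\frac12\int_\Delta^\infty L^2d\Delta$, this leaves
\begin{multline*}
\frac R3=\frac{31}{18}+\frac{\zeta_2}9+\int_0^\infty\!\Delta\,d\Delta
\Big[\tfrac{13}9n\Li_2-\tfrac23(1+n)L\,(\Li_2+1)\\
+\left(\tfrac23+2n\right)S_{1,2}-\tfrac29L^3-\tfrac{13}{18}L^2-\tfrac29n\Big].
\end{multline*}
Each term is a combination of multiple zeta values of weight at most five, and
$$R=\tfrac{31}6-\tfrac13\zeta_2-4\zeta_3+\tfrac{13}6\zeta_4+10\zeta_2\zeta_3
-21\zeta_5=0.1527\,.$$
Adding $R$ to the $u^3$ coefficient of $I_0-T_0^\tau$ gives $M_5^\tau$.
\smallskip

\underline{\sf The $\MSbar$ constants.} We follow the method of \cite{gm}, in
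$4-2\varepsilon$ dimensions. The inclusive soft integral is
$\int dk^+dk^-(k^+k^-)^{-1-u}e^{-\nu\min(k^+,k^-)}=2\Gamma(-2u)\nu^{2u}/u$.
The cut chain of $k-1$ quark loops has $u=k\varepsilon$ and supplies the factor
$1/[\Gamma(1-u)\Gamma(1+u-\varepsilon)]$. The bare inclusive series is thus
$$-\frac{C_F}{\pi\beta_0}\sum_{k\ge1}\frac{g(\varepsilon,k\varepsilon)}{k^2\varepsilon}
\left(\frac{\beta_0\as}{\varepsilon+\beta_0\as}\right)^k,$$
where
$$g(\varepsilon,u)=\left[\frac{6e^{\gamma\varepsilon}\Gamma(1+\varepsilon)
\Gamma^2(2-\varepsilon)}{\Gamma(4-2\varepsilon)}\right]^{u/\varepsilon-1}
\frac{e^{\gamma(\varepsilon-2u)}\,\Gamma(1-2u)}{\Gamma(1-u)\Gamma(1+u-\varepsilon)}
=\sum_{i,j}g_{j,i}\,u^j\varepsilon^i\,.$$
Note that $g(0,u)=E(u)$. The non--inclusive remainder is finite and only
replaces $E$ with $S$. Taking the $\varepsilon^0$ term, we obtain
\begin{equation}\label{Ci}
C_i=-4\left(-\frac43\right)^{i-1}\left[(i-1)!\,S^\tau_{i+1}
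-\frac{(-1)^i}i\Big(g_{1,i}+g_{0,i+1}\sum_{k=1}^i\frac1k\Big)\right].
\end{equation}

\end{document}
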